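\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumption}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tie}{Tie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Quantum Chevalley--Monk formulas]{Quantum Chevalley--Monk formulas for bow varieties of affine type A}
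\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine equivariant quantum multiplication by the first Chern classes of tautological bundles on Cherkis bow varieties, in the stable envelope basis. The formula holds in finite and affine type A, for all dimension vectors, all generic stability parameters and all chambers. It is a sum over simple moves of periodic tie diagrams. Its classical limit in finite type is the Chevalley--Monk formula of Wehrhan.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \textit{stable envelopes} of Maulik and Okounkov \cite{MO} are bases of the localized equivariant cohomology of a symplectic variety in which divisors act in a simple way. Off the diagonal, the only equivariant parameter in the matrix of a divisor is the weight $h$ of the symplectic form. This remains true for quantum multiplication, and the resulting matrices define the quantum differential equation.

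Quantum multiplication by divisors is known for Hilbert schemes of $\CC^2$ and of $A_n$-surfaces \cite{OP,MOb}, for cotangent bundles of flag varieties \cite{BMO,Su}, for Nakajima quiver varieties \cite{MO}, and for resolved affine Grassmannian slices at dominant coweights \cite{Dan}. An extension to symmetric quivers with potential is given in \cite{COZZ}.

Bow varieties, as described by Nakajima and Takayama \cite{NT}, include the quiver varieties of finite and affine type A. They also include the resolved Coulomb branches of these quivers at all weights, dominant or not, and in general they are not conical. Their torus fixed points are labelled by \textit{tie diagrams}, or equivalently by tables of zeros and ones \cite{Nak18,RS,GR}. In finite type, and for the standard stability parameter, Wehrhan \cite{Weh} expressed the cup product of a stable basis element with the first Chern class of a tautological bundle as a signed sum over \textit{simple moves}, that is, interchanges of the two permutation matrices in a $2\times2$ subtable. Quasimap vertex functions in finite type were studied by Botta and Dinkins \cite{BD}. Beyond quiver varieties, we know of no earlier formula for the quantum product of a bow variety, and of no Chevalley--Monk formula in affine type.

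Our main result provides both (see Theorem~\ref{thm:main}).

\begin{theoremIntro}[Quantum multiplication formula]
Let $\cC$ be a bow variety of finite or affine type A with generic stability parameter, let $\xi_X$ be a tautological bundle and let $\sigma$ be a generic cocharacter. For every tie diagram $D$,
\begin{multline*}
c_1(\xi_X)\star\Stab_\sigma(D)=\big(\iota_D^*c_1(\xi_X)-h\,b_X(D)\big)\Stab_\sigma(D)\\
+h\sum_{\mu\in\mathrm{SM}_{D,X}}\sgn(D,\mu)\,\frac{z_\mu^{\,e_\sigma(\mu)}}{1-z_\mu}\,\Stab_\sigma(\mu D).
\end{multline*}
Here $\mathrm{SM}_{D,X}$ is the finite set of simple moves whose two rows lie on opposite sides of $X$, $z_\mu$ is a signed monomial in the quantum parameters, $e_\sigma(\mu)\in\{0,1\}$ records the direction of the move, and $b_X(D)$ is an explicit rational function of the quantum parameters.
\end{theoremIntro}

For the standard stability parameter, setting the quantum parameters to zero removes $b_X(D)$ and the moves with $e_\sigma(\mu)=1$. In finite type, what remains is the main theorem of \cite{Weh}. The formula also determines all other quantum products (Corollary~\ref{cor:ring}), although for those we obtain a recursion and not a closed expression.

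For the proof, we split the matrix into contributions of the walls in the Lie algebra of the torus, following \cite{OP,MO,Dan}. The walls are the real roots and the imaginary root of an affine root system. A real wall gives a finite type bow variety with two blue lines, where we use the two-column case of \cite{Weh} and the formula of \cite{BMO}. These are the only multiplication formulas that we take as input. For the imaginary wall we insert an auxiliary blue line and show that commutation with the new real $R$-matrices forces the answer. This step adapts the auxiliary framings of \cite{MO}. The diagonal is then found from the unit class.

\section{Bow varieties}

This section sets up affine bow varieties in the language of \cite{RS,Weh} and describes the fixed loci that we need.

\subsection{Brane diagrams}

An \textit{affine brane diagram} $\cD$ is a doubly infinite row of black lines $X$ with labels $d_X\in\ZZ_{\ge0}$, in which consecutive black lines are separated by a red or a blue line. We number the red lines $V_i$ and the blue lines $U_j$ by $\ZZ$ from left to right. For red lines this is opposite to \cite{Weh}. We require invariance under a translation
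\[
\tau\colon V_i\mapsto V_{i+M},\qquad U_j\mapsto U_{j+N},\qquad M,N\ge1,
\]
and let $U_1,\dots,U_N$ lie between $V_0$ and $V_M$. We write $Y\tl Y'$ if $Y$ is left of $Y'$, and $Y^-,Y^+$ for the left and right neighbours of $Y$.

A diagram of \textit{finite type} is a finite row with outer labels $0$. Repeating it periodically does not change the variety defined below, so finite type is a special case. A finite type diagram is \textit{separated} if all red lines precede all blue lines, and \textit{coseparated} if all blue lines precede all red lines.

\subsection{Construction}

Put $W_X=\CC^{d_X}$. Consider $\tau$-invariant families of linear maps
\begin{gather*}
C_V\colon W_{V^+}\to W_{V^-},\quad D_V\colon W_{V^-}\to W_{V^+},\quad A_U\colon W_{U^+}\to W_{U^-},\\
B_U^\pm\in\operatorname{End}(W_{U^\pm}),\quad a_U\colon\CC\to W_{U^-},\quad b_U\colon W_{U^+}\to\CC
\end{gather*}
with $B_U^-A_U-A_UB_U^++a_Ub_U=0$ and the following properties.
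\begin{itemize}
\item[(S1)] No nonzero $B_U^+$-invariant subspace lies in $\ker A_U\cap\ker b_U$.
\item[(S2)] No proper $B_U^-$-invariant subspace contains $\operatorname{im}A_U+\operatorname{im}a_U$.
\item[(M)] For each $X$, the contributions of $X^-$ and $X^+$ add up to zero. The line $X^-$ contributes $D_VC_V$ or $-B_U^+$, and $X^+$ contributes $-C_VD_V$ or $B_U^-$, according to colour.
\end{itemize}
The gauge group $\prod_{X\bmod\tau}\operatorname{GL}(W_X)$ acts on these data. For $\theta\in\ZZ^M$, the \textit{bow variety} $\cC=\cC_\theta(\cD)$ is the GIT quotient for the character $\prod_{i=1}^M\det(g_{V_i^+})^{\theta_i}$. The standard parameter, used in \cite{Weh}, is $\theta=(1,\dots,1)$.

Index the standard basis $\mathbf e_i$ of $\ZZ^M$ modulo $M$, and put
\[
\beta_{ii'}=\mathbf e_i+\dots+\mathbf e_{i'-1}\qquad(i<i').
\]
We always assume that $\theta$ is \textit{generic}, meaning $\theta\cdot\beta_{ii'}\ne0$ for all $i<i'$. Then the gauge group acts freely on the semistable locus, and $\cC$ is smooth, symplectic and projective over an affine variety \cite[\S\S2,\,4,\,5]{NT}. (A closed semistable orbit with nontrivial stabilizer would split off a semistable module over the preprojective algebra of the cyclic quiver. The dimension vector of a stable factor would be a root $\beta_{ii'}$ orthogonal to $\theta$.)

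\begin{lemma}\label{lem:basis}
If $c=d_{U^-}-d_{U^+}\ge0$, then $A_U$ is injective and the vectors $(B_U^-)^ka_U$, $0\le k<c$, form a basis of a complement of its image. If $c\le0$, the transposed statement holds.
\end{lemma}

\begin{proof}
The map $A_U$ has full rank by \cite[Lemma~2.18]{Tak}. If $(B_U^-)^ka_U$ lies in the span of $\operatorname{im}A_U$ and the preceding vectors, then this span is $B_U^-$-invariant and contains $a_U$. By (S2) it is all of $W_{U^-}$.
\end{proof}

\subsection{Torus action and tautological bundles}

Let $\bA$ be the torus with characters $t_1,\dots,t_N,\delta$, and let $\bT=\bA\times\CC_h^*$. The factor $t_j$ scales $(a_{U_j},b_{U_j})$ with weights $(-1,1)$, and $\delta$ scales $(C_{V_0},D_{V_0})$ with weights $(-1,1)$. The factor $h$ scales all $B_U^\pm,b_U,C_V$ with weight $1$. We write characters additively. The symplectic form pairs tangent weights with sum $h$.

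For $V_0\tl X\tl V_M$, the \textit{tautological bundle} $\xi_X$ is the bundle associated with $W_X$. We extend the notation by
\[
\xi_{\tau X}=\xi_X\otimes\CC_\delta,\qquad t_{j+N}=t_j+\delta .
\]
With $\CC_{t_j}$ placed at $U_j$, all the linear maps above become $\bA$-equivariant bundle maps. Put $x_i=\xi_{V_i^+}-\xi_{V_i^-}$. Subtracting relations and gauge directions from the linear data, as in \cite[\S3.2]{RS}, gives
\begin{equation}\label{eq:tangent}
T\cC=-\sum_{i=1}^Mx_i\otimes x_i^\vee+\sum_{j=1}^N\big(\Hom(\CC_{t_j},\xi_{U_j^-})+\Hom(\xi_{U_j^+},\CC_{t_j})\big)
\end{equation}
in $\bA$-equivariant K-theory. We write $\dim\cC=2d$.

By Lemma~\ref{lem:basis}, $c_1(\xi_{U^+})-c_1(\xi_{U^-})$ is a constant. The \textit{degree} of a curve class is the vector $\beta\in\ZZ^M$ with $\beta_i=\deg\xi_{V_i^+}$. The class $L=\sum_{i=1}^M\theta_i\,c_1(\xi_{V_i^+})$ is ample.

\subsection{Tie diagrams}

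A \textit{tie} is a pair $\{V_i,U_j\}$. It \textit{covers} the black lines between its two members. A \textit{tie diagram} is a $\tau$-invariant set $D$ of ties covering each $X$ exactly $d_X$ times. The set of tie diagrams is $\Tie(\cD)$. The \textit{table} of $D$ is the $\ZZ\times\ZZ$ matrix
\[
D_{ij}=\begin{cases}1&\text{if $V_i\tl U_j$ and $\{V_i,U_j\}\in D$},\\
1&\text{if $U_j\tl V_i$ and $\{V_i,U_j\}\notin D$},\\
0&\text{otherwise}.\end{cases}
\]
It satisfies $D_{i+M,j+N}=D_{ij}$. The row $S_i=\{j\mid D_{ij}=1\}$ contains all $j\ll0$ and no $j\gg0$. Its \textit{charge}
\[
r_i=|S_i\cap\ZZ_{>0}|-|\ZZ_{\le0}\setminus S_i|=d_{V_i^+}-d_{V_i^-}+\max\{j\mid U_j\tl V_i\}
\]
does not depend on $D$. For finite type diagrams we use the same definitions of tie diagrams and tables without $\tau$.

\subsection{Bow varieties of finite type}

Let $F$ be the bow variety of a finite type diagram with $k\in\{1,2\}$ blue lines. Put $\bar x_i=x_i+\sum_{U_j\tl V_i}\CC_{t_j}$.

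\begin{lemma}\label{lem:finite}
Suppose that the diagram has a tie diagram, or that $k=1$ and $F\neq\emptyset$. Then $0\le\rk\bar x_i\le k$. Moreover, $F$ is isomorphic to a separated bow variety with standard parameter, whose red lines are the $V_i$ with $0<\rk\bar x_i<k$. For $i<i'$, the line $V_i$ now precedes $V_{i'}$ if and only if $\theta\cdot\beta_{ii'}>0$.

The isomorphism is $\bT$-equivariant up to shifts of the $t_j$ by multiples of $h$. It preserves the $\bA$-equivariant classes $\bar x_i$, and these are constant for the omitted lines.
\end{lemma}

\begin{proof}
A Hanany--Witten transition exchanges adjacent lines $U_j$ and $V_i$. It gives an isomorphism which is equivariant in the stated sense, and it replaces the middle bundle $\xi$ by $\xi_{\rm left}+\xi_{\rm right}+\CC_{t_j}-\xi$; see \cite[Proposition~7.1]{NT} and \cite[Theorem~3.9]{RS}. So it preserves all $\bar x_i$. It is constructed by dividing by the freely acting middle gauge group, and hence applies to every $\theta$. We use it to make the diagram separated.

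Let $n$ be the label between the red and the blue part. By hypothesis the labels weakly decrease along the blue part, so Lemma~\ref{lem:basis} gives a basis of each space in this part. Requiring these to be the standard bases defines a global slice $\mathcal S$ for the corresponding gauge groups. Hence
\begin{equation}\label{eq:fibre}
F=Y\times_{\mathfrak{gl}_n}\mathcal S,
\end{equation}
where $Y$ is the type A quiver variety of the red part. The maps to $\mathfrak{gl}_n$ are $-D_VC_V$ for the last red line and $B_U^-$ for the first blue line.

A reflection functor \cite{Nak03} is an equivariant isomorphism of quiver varieties over $\mathfrak{gl}_n$. It applies a simple reflection to $\theta$ and replaces one bundle $\xi$ by $\xi_{\rm left}+\xi_{\rm right}-\xi$, so it exchanges two adjacent $\bar x_i$. After sorting the red lines as stated, all $\theta_i$ are positive. Stability then means that all $C_V$ are surjective. Thus $\rk\bar x_i\ge0$. If equality holds, $C_{V_i}$ is an isomorphism, (M) determines $D_{V_i}$, and $V_i$ can be erased.

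Now pass to the coseparated diagram and use the transposed form of Lemma~\ref{lem:basis}. There, stability means that all $D_V$ are surjective. Hence $\rk\bar x_i\le k$, and the lines with equality can be erased. Finally return to the separated diagram.
\end{proof}

For $k=1$ no red line survives. So $F$ is a point if there is a tie diagram, whose table is then $(\rk\bar x_i)_i$, and $F$ is empty otherwise.

\subsection{Fixed loci}

We call $\alpha=t_j-t_{j'}$ a \textit{real root} if $j\not\equiv j'\bmod N$. For a primitive character $\alpha$, let $\cC^\alpha$ be the fixed locus of $\ker\alpha\subset\bA$. The following description is in substance due to Nakajima \cite[\S4 and Appendix~A]{Nak18}.

\begin{prop}\label{prop:fixed}
\begin{enumerate}
\item[(i)] The $\bA$-fixed points of $\cC$ correspond bijectively to tie diagrams. As an $\bA$-module, $\iota_D^*\xi_X$ is the sum of the $\CC_{t_j}$ over the ties $\{V_i,U_j\}\in D$ covering $X$.
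\item[(ii)] Let $\alpha=t_j-t_{j'}$ be a real root. Then $\cC^\alpha$ is a disjoint union of finite type bow varieties $F$ with blue lines $U_j,U_{j'}$, which we call $\alpha$-pieces. Two tie diagrams lie in the same piece if and only if they have the same sums $D_{ij}+D_{ij'}$ and agree outside the columns congruent to $j$ or $j'$. Up to characters and trivial summands, $\xi_X|_F=\bigoplus_{k\in\ZZ}\xi^F_{\tau^kX}$.
\item[(iii)] Insert a blue line of weight $u$ into a black line $Z$, and likewise into its translates, keeping the label $d_Z$ on both sides. In the new bow variety $\widehat\cC$, the variety $\cC$ is open and closed in the fixed locus of $\CC_u^*$. Its fixed points are the tie diagrams without ties at the new lines. Its normal bundle has class $\Hom(\CC_u,\xi_Z)+\Hom(\xi_Z,\CC_u)$, up to powers of $h$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bA'\subset\bA$ be a subtorus. As the gauge action is free, an $\bA'$-fixed point is a semistable datum together with gradings of the $W_X$ by characters of $\bA'$, such that all maps are homogeneous and $\tau$ shifts degrees by $\delta$. Conditions (S1), (S2) and (M) can be checked degree by degree. So can semistability, since an optimal destabilizing subgroup can be chosen to preserve the grading \cite{Kem}.

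In a degree different from $t_j|_{\bA'}$ we have $a_{U_j}=b_{U_j}=0$. There $A_{U_j}$ is an isomorphism by (S1) and (S2), and (M) determines $B_{U_j}^\pm$. So $U_j$ can be erased in this degree. Together with \eqref{eq:tangent}, this proves (iii).

If $\delta|_{\bA'}\ne0$, each degree is supported on finitely many black lines, and $\tau$ identifies degrees that differ by $\delta$. So the fixed locus is a disjoint union of products of finite type bow varieties, with one factor for each degree modulo $\delta$. A factor without blue lines has all labels zero, because scalars act trivially on it. A factor with one blue line is a point, given by one column of a table. For $\bA'=\bA$ there are no other factors. For $\bA'=\ker\alpha$ there is exactly one more, with blue lines $U_j,U_{j'}$. This gives (i) and (ii).
\end{proof}

\begin{assumption}
From now on $\Tie(\cD)\neq\emptyset$. Otherwise the localized cohomology vanishes.
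\end{assumption}

Let $P(D)$ be the set of $\tau$-orbits of triples $(i,j,j')$ with $j<j'$, $D_{ij}=0$ and $D_{ij'}=1$. We only need the $\bA$-weights of the tangent spaces. For the $\bT$-weights see \cite{FS,GR}.

\begin{lemma}\label{lem:weights}
The $\bA$-weights of $T_D\cC$ are $\pm(t_j-t_{j'})$, for $(i,j,j')\in P(D)$.
\end{lemma}

\begin{proof}
We have $\iota_D^*x_i=\sum_jy_{ij}\CC_{t_j}$, where $y_{ij}=D_{ij}$ if $V_i\tl U_j$ and $y_{ij}=D_{ij}-1$ otherwise. So \eqref{eq:tangent} becomes a sum over $\tau$-orbits of arbitrary triples $(i,j,j')$. Writing $[\,\cdot\,]$ for an indicator, such a triple contributes the weight $t_{j'}-t_j$ with multiplicity
\[
-y_{ij}y_{ij'}+[\{V_i,U_{j'}\}\in D\text{ covers }U_j^-]+[\{V_i,U_j\}\in D\text{ covers }U_{j'}^+].
\]
This is symmetric in $j,j'$ and vanishes for $j=j'$. For $j<j'$ it equals $(1-D_{ij})D_{ij'}$ in each of the three positions of $V_i$.
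\end{proof}

We put
\begin{equation}\label{eq:eps}
\varepsilon_D=\prod_{(i,j,j')\in P(D)}(t_j-t_{j'}),\qquad\varpi_D=\sum_{(i,j,j')\in P(D)}(t_j-t_{j'}).
\end{equation}

\section{Stable envelopes and quantum multiplication}

In this section we reduce the off-diagonal entries of a divisor to the walls. The methods are those of \cite{OP} and \cite[Chapters~3,\,4,\,7]{MO}. Let $\cX$ be $\cC$, or an equidimensional union of components of the fixed locus of a subtorus of $\bA$. In this section $2d$ denotes $\dim\cX$.

\subsection{Stable envelopes}

A cocharacter $\sigma$ of $\bA$ is \textit{generic} if the numbers $\langle\sigma,t_j\rangle$, $j\in\ZZ$, are distinct. Every chamber contains such a $\sigma$. For each fixed point $p$ choose $\varepsilon_p$ with $\varepsilon_p^2=(-1)^de_\bA(T_p\cX)$. On $\cC$ we always use \eqref{eq:eps}. Let $T_p^-$ be the $\sigma$-negative part of $T_p\cX$.

By \cite[Theorem~3.3.4]{MO} there are unique classes $\Stab_\sigma(p)\in H_\bT^{2d}(\cX)$, supported on the full attracting set of $p$, such that
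\[
\iota_p^*\Stab_\sigma(p)=\pm e_\bT(T_p^-),\qquad\iota_{p'}^*\Stab_\sigma(p)\equiv\delta_{pp'}\,\varepsilon_p\bmod h.
\]
Their construction needs neither a contracting action nor freeness of $H_\bT^*(\cX)$; compare \cite{SW}. If $\langle\sigma,t_j\rangle$ increases with $j$, the sign on $\cC$ is $+$, as in \cite{Weh}. For other chambers our basis differs from the one in \cite{Weh} by signs.

For the pairing defined by localization, the dual basis is $(-1)^d\Stab_{-\sigma}(p)$ \cite[Theorem~4.4.1]{MO}. For a class $\lambda$ write $\lambda_p=\iota_p^*\lambda|_{h=0}$. The support condition and the ampleness of $L$ give
\begin{equation}\label{eq:triangular}
p'\ne p,\quad\iota_{p'}^*\Stab_\sigma(p)\ne0\quad\Longrightarrow\quad\langle\sigma,L_p-L_{p'}\rangle>0.
\end{equation}
Define matrices $\mathsf S_\sigma$ and $\mathsf s_\sigma$ by
\[
(\mathsf S_\sigma)_{p'p}=\iota_{p'}^*\Stab_\sigma(p)/\varepsilon_{p'},\qquad\mathsf S_\sigma=1+h\,\mathsf s_\sigma+O(h^2).
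\]

\subsection{Quantum multiplication}

The small quantum product is defined by $(\gamma_1\star\gamma_2,\gamma_3)=\sum_\beta q^\beta\langle\gamma_1,\gamma_2,\gamma_3\rangle_\beta$, using the $\bT$-equivariant genus zero Gromov--Witten invariants of degree $\beta$. Series in $q^\beta$ are completed with respect to $\theta\cdot\beta$. For $\beta\neq0$, the symplectic form makes the virtual class divisible by $h$ \cite[\S7.2]{MO}.

\begin{lemma}\label{lem:shape}
Let $\lambda$ be a linear combination of the $c_1(\xi_X)$. In the basis $\Stab_\sigma$, the operator $\lambda\star$ has the matrix
\[
\operatorname{diag}(\iota_p^*\lambda)+h(K_\sigma+Q),\qquad(K_\sigma)_{p'p}=(\lambda_{p'}-\lambda_p)(\mathsf s_\sigma)_{p'p}\in\mathbb Q,
\]
where $Q$ is the following series with rational coefficients, independent of $\sigma$:
\begin{equation}\label{eq:Q}
Q_{p'p}=(-1)^d\sum_{\beta\ne0}(\lambda,\beta)\,q^\beta\,\frac{\langle[p],[p']\rangle_\beta}{h\,\varepsilon_p\varepsilon_{p'}}\bigg|_{h=0}.
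\end{equation}
Moreover, $Q$ annihilates the vector $\mathbf w=(1/\varepsilon_p)_p$.
\end{lemma}

\begin{proof}
The entries are built from the invariants $\langle\lambda,\Stab_\sigma(p),\Stab_{-\sigma}(p')\rangle_\beta$. A stable map meeting both supports lies over a point of the affine quotient which has limits under both $\sigma$ and $-\sigma$. Such a point is fixed, so these maps form a proper set. Hence the invariants are polynomials, and they have degree one.

For $\beta=0$ the matrix is $\mathsf S_\sigma^{-1}\operatorname{diag}(\iota_p^*\lambda)\mathsf S_\sigma$, which gives $K_\sigma$. For $\beta\neq0$ the invariant is a rational multiple of $h$. It can therefore be computed from the congruence $\Stab_{\pm\sigma}(p)\equiv(-1)^d[p]/\varepsilon_p$ modulo $h$, and the divisor equation gives \eqref{eq:Q}. Finally, $\lambda\star1=\lambda$, and the coordinates of $1$ at $h=0$ are $\mathbf w$.
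\end{proof}

\subsection{Reduction to walls}

By Lemma~\ref{lem:weights}, each tangent weight of $\cC$ is a multiple of a real root or of $\delta$. We call these characters, up to sign, the \textit{walls}. For a wall $\alpha$, a generic cocharacter of $\ker\alpha$ splits the normal bundle of $\cC^\alpha$ as $\cN=\cN^-\oplus(\cN^-)^\vee$, equivariantly for $\bA$. On $\cC^\alpha$ we use the \textit{induced signs} $\varepsilon^\alpha_p=\varepsilon_p/e_\bA(\cN_p^-)$.

Let $\mathsf S_\sigma^\alpha,\mathsf s_\sigma^\alpha,K_\sigma^\alpha,Q^\alpha$ be the matrices of $\cC^\alpha$, except that in $Q^\alpha$ each curve is counted with the extra sign $(-1)^{\deg\cN^-}$. They depend on $\sigma$ only through the sign of $\langle\sigma,\alpha\rangle$.

\begin{prop}\label{prop:walls}
Off the diagonal, $K_\sigma=\sum_\alpha K_\sigma^\alpha$ and $Q=\sum_\alpha Q^\alpha$. If a curve class contributes to $Q^\alpha_{p'p}$ with $p\neq p'$, there is a nonzero rational multiple $\nu$ of $\alpha$ such that
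\begin{equation}\label{eq:degree}
c_1(E)_p-c_1(E)_{p'}=\deg(E)\,\nu
\end{equation}
for every equivariant bundle $E$ on $\cC^\alpha$.
\end{prop}

\begin{proof}
Let $\sigma_\pm$ lie close to a generic point of the hyperplane $\alpha=0$, with $\pm\langle\sigma_\pm,\alpha\rangle>0$. By \cite[Lemma~3.6.1]{MO}, the two maps $\Stab_{\sigma_\pm}$ are those of $\cC^\alpha$ followed by a common map to $H_\bT^*(\cC)$. Hence
\begin{equation}\label{eq:R}
R_\alpha:=\mathsf S_{\sigma_-}^{-1}\mathsf S_{\sigma_+}=(\mathsf S^\alpha_{\sigma_-})^{-1}\mathsf S^\alpha_{\sigma_+}.
\end{equation}
Add the terms linear in $h$ along a path from $\sigma$ to $-\sigma$ which crosses each tangent weight hyperplane once. This gives $\mathsf s_\sigma-\mathsf s_{-\sigma}=\sum_\alpha(\mathsf s^\alpha_\sigma-\mathsf s^\alpha_{-\sigma})$. By \eqref{eq:triangular} we get $\mathsf s_\sigma=\sum_\alpha\mathsf s_\sigma^\alpha$ off the diagonal, which proves the claim for $K_\sigma$.

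We compute \eqref{eq:Q} by virtual localization for $\bA$. A fixed stable map is an \textit{unbroken chain} if its domain is a chain of noncontracted curves, marked at the two ends, and the two tangent weights at every node add up to zero. For $p\ne p'$, all other fixed components contribute multiples of $h^2$; see \cite[\S3.8]{OP} and \cite[\S7.3]{MO}. This does not use conicity: cutting at the remaining nodes presents such a component, up to a finite cover, as a product in which at least two factors have virtual class divisible by $h$.

Consider a component consisting of unbroken chains, with tangent weight $\nu$ at the first marked point. The chains lie in $\cC^\alpha$ for the wall $\alpha$ proportional to $\nu$, and summing over the links gives \eqref{eq:degree}. The component is also a fixed component for the target $\cC^\alpha$, with the same virtual class. The two virtual normal bundles differ by $R\pi_*f^*\cN$, where $\pi$ is the universal curve and $f$ the universal map.

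The dualizing sheaf of a chain, twisted by its two ends, is equivariantly trivial. So Serre duality gives
\[
R\pi_*f^*(\cN^-)^\vee=-\big(R\pi_*f^*\cN^--\cN_p^--\cN_{p'}^-\big)^\vee,
\]
and therefore
\[
e_\bA(R\pi_*f^*\cN)=(-1)^{\rk\cN^-+\deg\cN^-}e_\bA(\cN_p^-)\,e_\bA(\cN_{p'}^-).
\]
The insertion $[p]$ restricts to $\cC^\alpha$ with the factor $(-1)^{\rk\cN^-}e_\bA(\cN_p^-)^2$, and likewise for $[p']$. Half the dimension drops by $\rk\cN^-$. Substituting in \eqref{eq:Q}, the contributions for $\cC$ and for $\cC^\alpha$ differ by exactly $(-1)^{\deg\cN^-}$.
\end{proof}

Write $R_\alpha=1+h\,\mathsf r_\alpha/\alpha+O(h^2)$. For a real root $\alpha$ and a matrix $H$ indexed by $\Tie(\cD)$, let $H^{\rm out}$ retain only the entries between different $\alpha$-pieces.

\begin{cor}\label{cor:commute}
The matrix $\mathsf r_\alpha$ commutes with $(K_{\sigma_+}+Q)^{\rm out}$.
\end{cor}

\begin{proof}
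Let $H_\pm$ be the matrices of $\lambda\star$ for $\sigma_\pm$, so that $R_\alpha H_+=H_-R_\alpha$. By \eqref{eq:R}, $R_\alpha$ is block diagonal for the pieces. Hence $R_\alpha H_+^{\rm out}=H_-^{\rm out}R_\alpha$. By Proposition~\ref{prop:walls}, both $H_\pm^{\rm out}$ equal $h(K_{\sigma_+}+Q)^{\rm out}$.
\end{proof}

\section{Fermionic calculus for tie diagrams}

This section is combinatorial. We define simple moves and prove counterparts of Corollary~\ref{cor:commute} and of the identity $Q\mathbf w=0$.

\subsection{Simple moves}

The next definition extends the one in \cite{Weh} to periodic tables.

\begin{definition}
A \textit{simple move} at $D$ is a quadruple $\mu=(i,i';j,j')$ with $i<i'$ such that
\[
D_{ij}=D_{i'j'}=1,\qquad D_{ij'}=D_{i'j}=0,
\]
and these four cells are distinct modulo $\ZZ(M,N)$. Either order of $j,j'$ is allowed. To obtain $\mu D$, first move the $1$ from $(i,j)$ to $(i,j')$, and then move the $1$ from $(i',j')$ to $(i',j)$. Each step is performed in all translates. If the two steps jump over $n_1$ and $n_2$ entries equal to $1$ in their rows, we set $\sgn(D,\mu)=(-1)^{n_1+n_2}$.
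\end{definition}

An interchange in one rectangle does not change the number of ties covering any black line, so $\mu D\in\Tie(\cD)$. Let $\mathrm{SM}_{D,X}$ be the set of simple moves at $D$ with $V_i\tl X\tl V_{i'}$. It is finite, since $S_i\subset S_{i'}$ when $i'-i$ is large. Different moves may give the same tie diagram. We put
\[
z_\mu=z_{ii'}=(-1)^{r_i-r_{i'}}q^{\beta_{ii'}},\qquad m_{ii'}(D)=\min\big(|S_i\setminus S_{i'}|,\,|S_{i'}\setminus S_i|\big).
\]
Finally, $e_\sigma(\mu)=0$ if $\langle\sigma,t_j-t_{j'}\rangle>0$, and $e_\sigma(\mu)=1$ otherwise.

\begin{lemma}\label{lem:sign}
Let $\mu=(i,i';j,j')$ be a simple move such that $\alpha=t_j-t_{j'}$ is a real root. Then
\[
(\varepsilon_{\mu D}/\varepsilon_D)|_{\alpha=0}=\sgn(D,\mu),\qquad\varpi_{\mu D}-\varpi_D\equiv(r_i-r_{i'})\,\alpha\bmod2.
\]
\end{lemma}

\begin{proof}
By symmetry let $j<j'$. Consider a row $S$ of charge $r$ with $j\in S$ and $j'\notin S$, and let $S'$ arise by moving $j$ to $j'$. Write $\varepsilon(S)$ and $\varpi(S)$ for the contributions of the row to \eqref{eq:eps}. Passing to $S'$ changes the list of weights as follows.
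\begin{itemize}
\item The weight $\alpha$ appears.
\item For each $l<j$ outside $S$ and each $l>j'$ in $S$, one weight changes by $\alpha$. None of these weights is proportional to $\alpha$.
\item For each $j<l<j'$ one weight appears. It is $t_j-t_l$ if $l\in S$, and $t_l-t_{j'}$ otherwise.
\end{itemize}
Let $n$ be the number of elements of $S$ between $j$ and $j'$. Since $r=j+|\{l>j\mid l\in S\}|-|\{l<j\mid l\notin S\}|$, we obtain
\begin{gather*}
\frac{\varepsilon(S')}{\alpha\,\varepsilon(S)}\Big|_{\alpha=0}=(-1)^n\prod_{j<l<j'}(t_l-t_{j'}),\\
\varpi(S')-\varpi(S)\equiv(1+r-j)\alpha+\sum_{j<l<j'}(t_l-t_{j'})\bmod 2.
\end{gather*}
The move $\mu$ consists of one such step and one inverse step, in rows of charges $r_i$ and $r_{i'}$. The terms that do not depend on the row cancel.
\end{proof}

\subsection{Operators}

Consider the vector space whose basis consists of all $\tau$-invariant tables in which each row contains all $j\ll0$ and no $j\gg0$. It is a tensor product of $M$ semi-infinite wedge spaces \cite{KR}. Let $\psi_{ij}^*$ and $\psi_{ij}$ be the fermionic operators that create and remove a $1$ in the cell $(i,j)\bmod\ZZ(M,N)$. For $i<i'$ and $j\neq j'$, the operator
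\[
\Omega_{ii'}^{jj'}=\psi_{i'j}^*\psi_{i'j'}\psi_{ij'}^*\psi_{ij}
\]
sends $D$ to $\sgn(D,\mu)\,\mu D$ if $\mu=(i,i';j,j')$ is a simple move at $D$, and to $0$ otherwise. For $j\not\equiv j'\bmod N$, $i\ne i'$ and $I\subset\ZZ$, define the locally finite sums
\[
\mathsf E_{j'j}=\sum_{a\in\ZZ}\psi_{aj'}^*\psi_{aj},\qquad\mathsf F^I_{i'i}=\sum_{l\in I}\psi_{i'l}^*\psi_{il},\qquad\mathsf F_{i'i}=\mathsf F^\ZZ_{i'i}.
\]
For $i<i'$ let $\mathsf G_{ii'}=\mathsf F_{ii'}\mathsf F_{i'i}$ if $r_i\le r_{i'}$, and $\mathsf G_{ii'}=\mathsf F_{i'i}\mathsf F_{ii'}$ otherwise. The anticommutation relations give $\Omega_{ii'}^{jj'}=-\mathsf F_{ii'}^{\{j'\}}\mathsf F_{i'i}^{\{j\}}$, and the two factors commute. Hence, on the span of $\Tie(\cD)$,
\begin{equation}\label{eq:G}
\mathsf G_{ii'}=m_{ii'}-\sum_{j\ne j'}\Omega_{ii'}^{jj'}.
\end{equation}
So the sum over simple moves in the main theorem is the off-diagonal part of
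\[
\Theta_\sigma=\sum_{V_i\tl X\tl V_{i'}}\bigg(\sum_{\langle\sigma,t_l-t_{l'}\rangle>0}\Omega_{ii'}^{ll'}-\frac{z_{ii'}}{1-z_{ii'}}\,\mathsf G_{ii'}\bigg).
\]

\begin{lemma}\label{lem:commute}
Let $\alpha=t_j-t_{j'}$ be a real root and let $\sigma_+$ be as in \eqref{eq:R}. Then $\mathsf E_{j'j}\mathsf E_{jj'}$ commutes with $\Theta_{\sigma_+}^{\rm out}$.
\end{lemma}

\begin{proof}
Let $\sigma_0$ be the generic point of the wall next to $\sigma_+$. The level sets $I$ of $l\mapsto\langle\sigma_0,t_l\rangle$ are the translates of $\{j,j'\}$ and singletons. Order them by their values.

The commutator $[\mathsf E_{j'j},\psi_{al}^*]$ is $\psi^*_{a,l+j'-j}$ if $l\equiv j$, and zero otherwise. The commutator $[\mathsf E_{j'j},\psi_{al}]$ is $-\psi_{a,l+j-j'}$ if $l\equiv j'$, and zero otherwise. So $\mathsf E_{j'j}$ commutes with each $\mathsf F^I_{i'i}$, and so does $\mathsf E_{jj'}$. Hence both commute with each $\mathsf G_{ii'}$.

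The inner sum in $\Theta_{\sigma_+}$ equals $-\sum_{I>I'}\mathsf F_{ii'}^{I'}\mathsf F_{i'i}^I$, up to terms in which $\{l,l'\}$ is a translate of $\{j,j'\}$. These terms are block diagonal for the $\alpha$-pieces. As $\mathsf E_{j'j}\mathsf E_{jj'}$ is also block diagonal, the claim follows.
\end{proof}

\subsection{The unit vector}

\begin{lemma}\label{lem:unit}
Let $\mathbf w=\sum_{D\in\Tie(\cD)}D/\varepsilon_D$. Then $\mathsf G_{ii'}\mathbf w=0$, unless $N=1$ and $i'=i+M$. If $N=1$, then $\sum_{i=1}^M\mathsf G_{i,i+M}\mathbf w=d\,\mathbf w$.
\end{lemma}

\begin{proof}
First consider one row. Take the completed semi-infinite wedge space on vectors $v_s$, $s\in\ZZ$, with basis $|S\rangle$ and vacua $|r\rangle=v_r\wedge v_{r-1}\wedge\cdots$. Let $g$ be the unitriangular matrix with entries
\[
g_{sm}=\prod_{m\le l<s}(t_l-t_s)^{-1}\qquad(s\ge m).
\]
For $s,m>m_0$ we have $g_{sm}=p_m(t_s)/p_s(t_s)$, where $p_m(y)=\prod_{m_0<l<m}(t_l-y)$. Taking $m_0\ll0$, the Vandermonde determinant shows that
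\[
w_r:=g|r\rangle=\sum_{S\text{ of charge }r}|S\rangle/\varepsilon(S).
\]
So $\mathbf w$ is the component of $w_{r_1}\otimes\dots\otimes w_{r_M}$ with labels $(d_X)$. Each $\mathsf F_{i'i}$ changes the labels by a fixed amount, so we may work with the whole tensor product.

If $i\not\equiv i'\bmod M$, then $\mathsf F_{i'i}$ acts on two different factors. It commutes with $g\otimes g$, and it kills $|r_i\rangle\otimes|r_{i'}\rangle$ when $r_i\le r_{i'}$. The same holds with $i$ and $i'$ exchanged. Thus $\mathsf G_{ii'}\mathbf w=0$.

Now let $i'=i+kM$, $n=kN$ and $r=r_i$. Then $\mathsf G_{ii'}=J_{-n}J_n$ acts on one factor. Here $J_n$ is the Heisenberg operator induced by $v_s\mapsto v_{s-n}$, and $[J_n,J_{-1}]=\delta_{n,1}$. The matrix $g$ commutes with the shift by $N$. On the wedge space this gives $J_ng=g(J_n+c)$ for a scalar $c$, so $J_nw_r=c\,w_r$.

Let $\mathsf T$ multiply $|S\rangle$ by $\sum_{s\in S,\,s>r}t_s-\sum_{s\notin S,\,s\le r}t_s$. The identity $(t_s-t_m)g_{sm}=-g_{s,m+1}$ gives
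\[
\mathsf Tw_r=-gJ_{-1}|r\rangle.
\]
Apply $J_n$, use $J_n\mathsf T=(\mathsf T+k\delta)J_n$, and take the coefficient of $|r\rangle$. This gives $k\delta c=-\delta_{n,1}$. So $c=0$ unless $n=1$.

If $n=1$, then $J_{-1}$ commutes with $g$, and $J_{-1}J_1w_r=-J_{-1}w_r/\delta=\mathsf Tw_r/\delta$. For $N=1$ the operator $\mathsf T/\delta$ counts the elements of $P(D)$ in the given row. Summing over $M$ rows gives $|P(D)|=d$.
\end{proof}

\section{Quantum Chevalley--Monk formulas for two blue lines}

We now treat the varieties that occur on real walls. Let $F$ be a finite type bow variety with two blue lines $U_j\tl U_{j'}$ and with a fixed point. Put $\alpha=t_j-t_{j'}$. By Lemma~\ref{lem:weights}, every table of $F$ has $n_F=\frac12\dim F$ rows equal to $(0,1)$, and $\varepsilon_D=\alpha^{n_F}$. In this section degrees refer to the tautological bundles of $F$.

\begin{prop}\label{prop:two}
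For $\lambda=c_1(\xi_X)$, the off-diagonal part of $K_\sigma+Q$ on $F$ is
\[
D\longmapsto\sum_{\mu=(i,i';\cdot,\cdot)\in\mathrm{SM}_{D,X}}\frac{q^{e_\sigma(\mu)\beta_{ii'}}}{1-q^{\beta_{ii'}}}\,\mu D.
\]
Moreover, $\mathsf r_\alpha D=-n_FD-\sum_\mu\mu D$, where the sum is over all simple moves at $D$.
\end{prop}

\begin{proof}
The formula is invariant under the operations of Lemma~\ref{lem:finite}. Indeed, reversing the order of $V_i$ and $V_{i'}$ replaces $\beta=\beta_{ii'}$ by $-\beta$ and $e$ by $1-e$, and this does not change $(\lambda,\beta)q^{e\beta}/(1-q^\beta)$. So we may assume that $F$ is separated, that $\theta$ is standard, and that each of the $n$ rows contains a single $1$. We may also assume that both column sums $n-n_F$ and $n_F$ are positive, since otherwise there are no off-diagonal entries.

For two columns and $\langle\sigma,\alpha\rangle<0$, \cite[Theorem~9.1]{Weh} states that $K_\sigma D$ is the sum of the $\mu D$ over those $\mu\in\mathrm{SM}_{D,X}$ with $e_\sigma(\mu)=0$. For the other chamber, $K_{-\sigma}$ is the transpose of $K_\sigma$ by orthogonality. This gives the constant term.

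For $Q$ we use \eqref{eq:fibre}, where $Y$ is now the cotangent bundle of the full flag variety of $\CC^n$; compare \cite{BR,Ji}. The slice $\mathcal S$ has the following free coordinates: the last column of the companion matrix $B_{U_j}^+=B_{U_{j'}}^-$, the covector $b_{U_j}$, and the vector $(B_{U_j}^-)^{n-n_F}a_{U_j}$. Up to sign, these are distinct entries of $B_{U_j}^-$. So $\mathcal S$ is an affine subspace of $\mathfrak{gl}_n$ of dimension $n+2n_F$. Its preimage $F\subset Y$ is smooth of the expected dimension $2n_F$, and hence is cut out transversally.

The map $Y\to\mathfrak{gl}_n$ is constant on connected complete curves. So the spaces of stable maps to $F$, with their virtual classes, are pulled back from those of $Y$ along $\mathcal S\subset\mathfrak{gl}_n$. Therefore restriction to $F$ respects quantum products, as it does for Slodowy slices in \cite{BMO}.

By \cite[Theorem~1.1]{BMO}, on $Y$ we have
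\[
\lambda\star\;=\;\lambda\cup\;+\;h\sum_{i<i'}(\lambda,\beta_{ii'})\frac{q^{\beta_{ii'}}}{1-q^{\beta_{ii'}}}(s_{ii'}-1).
\]
Modulo $h$, the reflection $s_{ii'}$ acts on polynomials in the classes $c_1(x_1),\dots,c_1(x_n)$ by transposing two variables. At $D$, the class $c_1(x_i)$ restricts modulo $h$ to $t_j$ or $t_{j'}$, according to the position of the $1$ in row $i$. So these polynomials span the localized $\bA$-equivariant cohomology of $F$, and $s_{ii'}$ acts on fixed point restrictions by exchanging rows $i$ and $i'$. As $\varepsilon_D$ is constant, this gives the stated matrix $Q$.

Finally, $\mathsf r_\alpha/\alpha=\mathsf s_{\sigma_+}-\mathsf s_{\sigma_-}$. Apply Lemma~\ref{lem:shape} to $\lambda=L$ and use \eqref{eq:triangular}. It shows that the nonzero off-diagonal entries of $\mathsf s_{\sigma_\pm}$ equal $\mp1/\alpha$ and belong to the moves that lower $\langle\sigma_\pm,L_D\rangle$. So each move contributes $-1$ to $\mathsf r_\alpha$. The tangent weights at $D$ form $n_F$ pairs $(\nu,h-\nu)$ with $\nu\equiv\alpha\bmod h$. The ratio of the diagonal entries of $\mathsf S_{\sigma_+}$ and $\mathsf S_{\sigma_-}$ is therefore $\prod_\nu(\nu-h)/\nu=1-n_Fh/\alpha+O(h^2)$.
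\end{proof}

\section{Quantum Chevalley--Monk formulas in the general case}

\subsection{The formula}

A rational function of $z_{ii'}$ is expanded in $z_{ii'}$ if $\theta\cdot\beta_{ii'}>0$, and in $z_{ii'}^{-1}$ otherwise. Let $\{z_{ii'}\}$ be $z_{ii'}/(1-z_{ii'})$ in the first case and $1/(1-z_{ii'})$ in the second, so that this series has no constant term. Put
\[
b_X(D)=\sum_{V_i\tl X\tl V_{i'}}m_{ii'}(D)\,\{z_{ii'}\}-\delta_{N,1}\,d\,\{z_{0M}\}.
\]

\begin{theorem}[Quantum Chevalley--Monk formula]\label{thm:main}
Let $\cD$ be an affine brane diagram, and let $\theta$ and $\sigma$ be generic. For every black line $X$ and every $D\in\Tie(\cD)$, the following holds in the localized equivariant quantum cohomology of $\cC_\theta(\cD)$:
\begin{multline*}
c_1(\xi_X)\star\Stab_\sigma(D)=\big(\iota_D^*c_1(\xi_X)-h\,b_X(D)\big)\Stab_\sigma(D)\\
+h\sum_{\mu\in\mathrm{SM}_{D,X}}\sgn(D,\mu)\,\frac{z_\mu^{\,e_\sigma(\mu)}}{1-z_\mu}\,\Stab_\sigma(\mu D).
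\end{multline*}
\end{theorem}

If $\cD$ repeats a finite type diagram, rows from different copies are nested. So only rows of one copy contribute. For standard $\theta$ and $q=0$ we then recover \cite[Theorem~10.4]{Weh}, up to the signs of the basis.

\begin{example}
Let $M=N=1$ and $\theta=1$, with all labels equal to $2$. Then $\cC=\operatorname{Hilb}^2(\CC^2)$. The two fixed points $D,D'$ have $S_0=\ZZ_{\le-1}\cup\{2\}$ and $S_0=\ZZ_{\le-2}\cup\{0,1\}$. The set $\mathrm{SM}_{D,X}$ contains one translate of $(0,1;2,0)$, with sign $-1$, and two translates of $(0,2;2,1)$, with sign $+1$. All three lead to $D'$. We have $z_{01}=-q$ and $z_{02}=q^2$. For $\langle\sigma,\delta\rangle>0$, the coefficient of $\Stab_\sigma(D')$ is
\[
h\Big(\frac{2}{1-q^2}-\frac1{1+q}\Big)=\frac h{1-q},
\]
and $b_X(D)=q/(1-q)$. This agrees with $\cC\cong\CC^2\times T^*\mathbb P^1$.
\end{example}

For the proof, fix $\lambda=c_1(\xi_X)$.

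\subsection{Real walls}

\begin{prop}\label{prop:real}
Let $\alpha=t_j-t_{j'}$ be a real root with $j<j'$. The off-diagonal part of $K_\sigma^\alpha+Q^\alpha$ is the part of the sum in Theorem~\ref{thm:main} coming from moves whose columns form a translate of $\{j,j'\}$. Moreover, $\mathsf r_\alpha=-\mathsf E_{j'j}\mathsf E_{jj'}$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:two} to an $\alpha$-piece $F$, and consider a move $\mu$ of $F$ in rows $i<i'$. By Proposition~\ref{prop:fixed}(ii), the degree $\beta_{ii'}$ on $F$ becomes the degree $\beta_{ii'}$ on $\cC$. Its pairing with $\lambda$ is the number of translates of $X$ between $V_i$ and $V_{i'}$. This is the number of translates of $\mu$ in $\mathrm{SM}_{D,X}$. It remains to account for two signs.

First, the restriction of $e_\bA(\cN_D^-)$ to $\alpha=0$ is nonzero and constant on connected components. So $\varepsilon^\alpha_{\mu D}/\varepsilon^\alpha_D=\sgn(D,\mu)$ by Lemma~\ref{lem:sign}. Passing to the induced signs thus multiplies the entry of $\mu$ by $\sgn(D,\mu)$.

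Second, consider a contributing class of degree $k\beta_{ii'}$ on $F$. Applying \eqref{eq:degree} to $x_i^F$ gives $\nu=\pm\alpha/k$. By Lemma~\ref{lem:weights}, $c_1(\cN^-)_D\equiv\varpi_D-n_F\alpha\bmod2$. Since $\alpha$ is primitive, \eqref{eq:degree} and Lemma~\ref{lem:sign} give $\deg\cN^-\equiv k(r_i-r_{i'})\bmod2$. This replaces $q^{\beta_{ii'}}$ by $z_{ii'}$.

Finally, expand $\mathsf E_{j'j}\mathsf E_{jj'}$ as a sum over pairs of rows. Equal rows count the rows with $(D_{ij},D_{ij'})=(0,1)$, which gives $n_F$. Distinct rows give each move of $F$ once, with its sign. This is $-\mathsf r_\alpha$.
\end{proof}

\subsection{The imaginary wall}

\begin{prop}\label{prop:imaginary}
The matrices $K_\sigma+Q$ and $\Theta_\sigma$ agree off the diagonal.
\end{prop}

\begin{proof}
Let $\Delta$ be the off-diagonal part of their difference. By Propositions~\ref{prop:walls} and~\ref{prop:real}, $\Delta$ is the contribution of the wall $\delta$ minus that of the moves with $j\equiv j'\bmod N$. So $\Delta$ depends on $\sigma$ only through the sign of $\langle\sigma,\delta\rangle$. Furthermore, it only connects fixed points at which the tautological bundles have the same $\ker\delta$-characters.

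Fix $D\ne D'$. By Proposition~\ref{prop:fixed}(i), there are $Z$ and $j$ such that the multiplicities $n$ and $n'$ of $t_j$ in $\iota_D^*\xi_Z$ and $\iota_{D'}^*\xi_Z$ differ. Insert a blue line of weight $u$ into $Z$, as in Proposition~\ref{prop:fixed}(iii). We mark the objects belonging to $\widehat\cC$ with a hat, and keep the sign of $\langle\sigma,\delta\rangle$.

\emph{Step 1: it suffices to show $\widehat\Delta_{D'D}=0$.} Let $\eta(D)$ be $-1$ raised to the number of elements of $\widehat P(D)$ whose $1$ lies in a new column. The elements of $\widehat P(D)\setminus P(D)$ correspond to the ties of $D$ covering $Z$. Hence
\[
\widehat\varepsilon_D=\eta(D)\,\varepsilon_D\,e\big(\iota_D^*\Hom(\xi_Z,\CC_u)\big).
\]
The locus $\cC^\delta$ is open and closed in $\widehat\cC^\delta$, and along it we may take $\widehat\cN^-=\cN^-+\Hom(\xi_Z,\CC_u)$. So the $(D',D)$ entry of the contribution of $\delta$ changes by the factor $\eta(D)\eta(D')$ and by the substitution $q^\beta\mapsto(-1)^{(c_1(\xi_Z),\beta)}q^\beta$.

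The contribution of the moves changes in the same way. In each step of a move, the exponent of $\eta$ changes by the number of new entries $1$ that are jumped over. Also, $r_{i'}-r_i$ increases by the number of new lines between $V_i$ and $V_{i'}$, which is $(c_1(\xi_Z),\beta_{ii'})$. Thus $\Delta_{D'D}=0$ if and only if $\widehat\Delta_{D'D}=0$.

\emph{Step 2: $\widehat\Delta_{D'D}=0$.} The character $\alpha=u-t_j$ is a real root of $\widehat\cC$. Choose $\sigma_+$ next to this wall, with the given sign on $\delta$. By Corollary~\ref{cor:commute}, Lemma~\ref{lem:commute} and Proposition~\ref{prop:real},
\begin{equation}\label{eq:key}
[\mathsf r_\alpha,\widehat\Delta^{\rm out}]=0.
\end{equation}
The matrix $\widehat\Delta$ connects fixed points of $\cC$ only to fixed points of $\cC$, because these are the points where $u$ does not occur in the tautological bundles. Each $\alpha$-piece contains at most one fixed point of $\cC$, since within a piece the new column determines the table. So the $(D',D)$ entry of \eqref{eq:key} reads
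\[
\big((\mathsf r_\alpha)_{D'D'}-(\mathsf r_\alpha)_{DD}\big)\,\widehat\Delta_{D'D}=0.
\]
Now $-(\mathsf r_\alpha)_{DD}$ is the multiplicity of $\alpha$ in $T_D\widehat\cC$. By Proposition~\ref{prop:fixed}(iii) it equals $n$. Hence the first factor is $n-n'\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:imaginary} gives the off-diagonal entries. Removing constant terms, it also shows that $Q$ agrees off the diagonal with
\[
Q'=-\sum_{V_i\tl X\tl V_{i'}}\{z_{ii'}\}\,\mathsf G_{ii'}+\delta_{N,1}\,d\,\{z_{0M}\}.
\]
The sum contains exactly one pair $(i,i+M)$ for each residue of $i$ modulo $M$, and $z_{i,i+M}=z_{0M}$. So $Q'\mathbf w=0$ by Lemma~\ref{lem:unit}. By Lemma~\ref{lem:shape}, $Q\mathbf w=0$ as well. The matrix $Q-Q'$ is diagonal and no coordinate of $\mathbf w$ vanishes, so $Q=Q'$. By \eqref{eq:G}, its diagonal entries are $-b_X(D)$.
\end{proof}

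\subsection{Arbitrary products}

In finite type, the classes $c_1(\xi_X)$ generate the localized cohomology ring \cite{Weh}. In affine type they need not, since they need not separate the fixed points. A localization argument of Givental \cite{Giv}, which we recall, nevertheless recovers all quantum products from Theorem~\ref{thm:main}.

Let $\partial q^\beta=(\theta\cdot\beta)q^\beta$, and let $y$ be a variable. For each $D$, the equation
\begin{equation}\label{eq:qde}
(y\,\partial+\iota_D^*L)\,\Psi_D=L\star\Psi_D
\end{equation}
has a unique solution of the form $\Psi_D=[D]+\sum_{\theta\cdot\beta>0}\Psi_{D,\beta}\,q^\beta$. Its coefficients are rational in $y$ and are found recursively from Theorem~\ref{thm:main}. The restrictions of stable envelopes, needed to express $[D]$, are found recursively from the constant term of the same formula and \eqref{eq:triangular}.

\begin{cor}\label{cor:ring}
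For every class $\gamma$, the coefficients of $(\Psi_D,\gamma)/(\Psi_D,1)$ are regular at $y=0$. Let $\chi_D(\gamma)$ be the value there. Then $(\chi_D)_{D\in\Tie(\cD)}$ is an isomorphism from the localized quantum cohomology ring of $\cC$ to a product of copies of its coefficient ring.
\end{cor}

\begin{proof}
The solution of \eqref{eq:qde} is the standard one,
\[
(\Psi_D,\gamma)=\iota_D^*\gamma+\sum_{\beta\neq0}q^\beta\Big\langle\frac{[D]}{y-\psi},\gamma\Big\rangle_\beta,
\]
where $\psi$ now denotes the cotangent line class. Extend it to big quantum cohomology with a formal parameter $\kappa$, and put $\Phi=(\Psi_D,1)$. Write $\partial_\gamma$ for derivatives in $\kappa$. The string equation and the topological recursion relations give
\begin{equation}\label{eq:trr}
y\,\partial_\gamma\Phi=(\Psi_D,\gamma),\qquad y^2\,\partial_\gamma\partial_{\gamma'}\Phi=y\,\partial_{\gamma\star\gamma'}\Phi.
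\end{equation}

Apply localization, and cut each fixed map at the maximal contracted subcurve through the point marked by $[D]$. This gives
\[
\Phi=f(-y)+\sum_{k\ge1}\frac1{k!}\int_{\overline M_{0,k+2}}\frac{f(\psi_1)\,g(\psi_2)\cdots g(\psi_{k+1})}{y-\psi_0}.
\]
Here $f=1+O(q)$ and $g=\iota_D^*\kappa+O(q)$ collect the branches with and without the insertion $1$. The fixed points are isolated, so each branch leaves $D$ with nonzero weight. Hence $f$ and $g$ are power series in $\psi$.

For $f(\psi)=1/(y'-\psi)$, the right hand side is the two-point function of a point. It equals $e^{\varphi/y+\varphi/y'}/(y+y')$, where $\varphi=g(\varphi)$. Expanding in $1/y'$ and using linearity in $f$, we see that $e^{-\varphi/y}\Phi$ is a power series in $y$. It equals $1$ at $q=\kappa=0$. So \eqref{eq:trr} gives $\chi_D(\gamma)=\partial_\gamma\varphi|_{\kappa=0}$ and $\chi_D(\gamma)\chi_D(\gamma')=\chi_D(\gamma\star\gamma')$. The constant term of $\chi_D$ is $\iota_D^*$, so bijectivity follows from the localization theorem.
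\end{proof}

\end{document}
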